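\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
  \begin{center}{\sc \thesection. #1}\end{center}\nopagebreak}
\newcommand{\stmt}[1]{\par\medskip{\sc #1}\ }
\newcommand{\note}[1]{\par\medskip{\it #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\Lo}{{\cal L}}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}

\begin{document}
\begin{center}
{\bf RELAY BIALGEBRAS AND AN ALGEBRAIC REDUCTION\\
OF FREE INDEPENDENCE TO TENSOR INDEPENDENCE}\\[15pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lenczewski's filtered *-bialgebra produces tensor and Boolean independent
random variables as simple tensors, but free ones only as strong limits.
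We remove the limits. Every *-algebra $\A$ is embedded in a
{\it relay algebra} $\wh\A$, and states are extended to $\wh\A$ in such a way
that a coassociative homomorphism into the {\it algebraic} tensor product
turns free products of states into tensor products. This answers a question
of Franz. The same algebra and the same embedding serve all five natural
independences. In particular, free convolution is the ordinary convolution
of states on a finitely generated *-bialgebra. We prove an invariance
principle for the associated random walks, and deduce that every free L\'evy
process on a dual semigroup can be obtained from Hudson--Parthasarathy
equations on a multiple symmetric Fock space. We also show that no fixed
finite linear combination of filtered random variables gives arbitrarily
many free copies.\\[5pt]
Mathematics Subject Classification (2020): 46L54, 46L53, 16T10, 81S25
\end{abstract}

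\sect{Introduction}

The aim of this paper is to write free random variables, exactly and with
finitely many terms, as elements of a tensor product, and to generate them
by iterating a coproduct.

For Boolean independence the solution is short [10]. One adjoins a projection
$P$ to the algebra, extends the state suitably, and puts
\begin{equation}
\Delta(X)=X\ot P+P\ot X,\qquad \Delta(P)=P\ot P .
\end{equation}
The filtered *-bialgebra of Lenczewski [11] contains infinitely many pairs of
this kind. The principal result of [11] is that it accounts for tensor, Boolean
and free independence together: see Proposition 2.4 there for convolutions,
Section 3 for random variables, and Theorem 7.1 with the example after it for
Brownian motions. Freeness, however, is reached only through series of the form
\begin{equation}\label{series}
\sum_{k=1}^{\infty}X(k)\ot p_k,\qquad \sum_{k=1}^{\infty}p_k\ot X(k),
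\end{equation}
whose partial sums are merely $m$-free. In [12] these series became elements
of a completed tensor product. They remain infinite, so Sch\"urmann's theory of
processes on *-bialgebras [16], which needs a coproduct with finitely many
terms, does not apply to them.

Franz [5] defined what it means to {\it reduce} one independence to another.
Of the five natural independences [14], he reduced the Boolean, monotone and
anti-monotone ones to tensor independence, together with their L\'evy processes
[4]. In the Introduction of [6] he records as open whether free independence
admits such a reduction. We know of no later solution.

We show that it does. For a *-algebra $\A$ we construct a unital *-algebra
$\wh\A$ and natural *-homomorphisms
$$
J:\A\to\wh\A,\qquad
\Delta:\wh{\A_1\sqcup\A_2}\to\wh\A_1\ot\wh\A_2 ,
$$
where $\sqcup$ is the free product, $\ot$ is the algebraic tensor product, and
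$\Delta$ is coassociative and counital. Our main result, Theorem 5.1, says that
for each of the five products $\odot$, in particular for the free product,
every state $\phi$ on $\A$ has a natural extension to a state $\wh\phi$ on
$\wh\A$ such that
\begin{equation}\label{main}
\wh\phi\circ J=\phi,\qquad
(\wh\phi_1\ot\wh\phi_2)\circ\Delta=\wh{\phi_1\odot\phi_2}.
\end{equation}
In the free case all maps can also be taken unital.

This improves on [11] and [12] in two ways. First, the two series
(\ref{series}) are replaced by sums of two and eight simple tensors. For $N$
free copies, eight terms suffice across every cut of the tensor product,
whatever $N$ is. Second, (\ref{main}) holds on the whole extended algebra, and
not only on the original variables. For instance,
$$
\wh\mu\star\wh\nu=\wh{\mu\boxplus\nu}
$$
on a *-bialgebra with $21$ generators. It is this second property that carries
convolution semigroups to convolution semigroups, and so makes Sch\"urmann's
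theory available for free L\'evy processes.

The idea is the following. A word in two alphabets is determined by two pieces
of data. One is the word in which every maximal run of letters from the second
alphabet is replaced by a blank. The other is the list of the runs that were
removed. We store them in different tensor factors. An operator of the second
algebra touches only the beginning of the list, and the only thing it reads or
changes in the first factor is one bit: whether the word starts with a blank.
We therefore replace the projection in (1.1) by a homomorphism
$M_2\to M_2\ot\wh\A$, which relays this bit from one factor to the next. The
bit that enters the first factor is recovered from a conserved parity.

Several ingredients are borrowed. The plan of encoding an independence in an
extended algebra with an extended state is Lenczewski's [10]. The universal
algebra of a homomorphism into $M_2\ot(\cdot)$, and the composition of such
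homomorphisms, are those of quantum families of maps, see So{\l}tan [18].
A group-like symmetry is familiar from the bosonization of Fermi independence
[5]. The passage from a reduction to L\'evy processes follows Franz [4].

Some other work is related. Ben Ghorbal and Sch\"urmann [1] turn every natural
convolution into a convolution on a commutative bialgebra, but their embedding
is only linear and does not give random variables. For two matrix algebras
with their traces, Ching's construction gives free copies in a tensor product
with a free group factor, see [3] and [13, Section 2.3]. The unifications in
[7] and [9] concern mixtures of independences. We do not treat mixtures, such
as the joint moments of variables with different filters in [11], nor
conditional freeness.

Section 2 introduces relay algebras and bialgebras. Section 3 describes the
random variables that they produce, and shows that finitely many filters
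cannot do the same. The combinatorics of words is in Section 4 and the
reduction theorem in Section 5. Random walks and their limits on the symmetric
Fock space are studied in Section 6. In Section 7 the tensor product
representation is decomposed into copies of the free product representation.

Tensor products and direct sums are algebraic, and $\Lo(H)$ denotes the
*-algebra of adjointable operators on a pre-Hilbert space $H$. Algebras and
homomorphisms need not be unital. We write $\sqcup$ for the free product
without identification of units, and $*$ for the one with units identified.
A {\it state} on $\A$ is a linear functional whose unital extension to
$\A^1=\C1\oplus\A$ is positive, and its GNS triple is that of this extension.
Thus $0$ is a state. In the {\it unital setting} all algebras, homomorphisms
and states are required to be unital.

\sect{Relay algebras and bialgebras}

Let $e_0,e_1$ be the standard basis of $\C^2$, let $e_{ik}$ be the matrix units
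of $M_2$, and put $z=e_{00}-e_{11}$. Matrix indices always run over $\{0,1\}$.
A {\it symmetry} is a self-adjoint unitary.

\stmt{Definition 2.1.}
A {\it relay} for a *-algebra $\A$ in a unital *-algebra ${\cal C}$ is a triple
$(\alpha,\beta,Z)$, where $\alpha:\A\to M_2\ot{\cal C}$ and
$\beta:M_2\to M_2\ot{\cal C}$ are *-homomorphisms, $Z\in{\cal C}$ is a symmetry,
and
\begin{equation}\label{relay}
(z\ot Z)\alpha(a)(z\ot Z)=\alpha(a),\qquad
(z\ot Z)\beta(m)(z\ot Z)=\beta(zmz)
\end{equation}
for $a\in\A$, $m\in M_2$. The {\it relay algebra} $\wh\A$ is the unital
*-algebra with generators $a_{ik}$ $(a\in\A)$, $P^{pq}_{ik}$, $Z$, and with the
relations which say that
$$
\alpha(a)=\sum_{i,k}e_{ik}\ot a_{ik},\qquad
\beta(e_{pq})=\sum_{i,k}e_{ik}\ot P^{pq}_{ik}
$$
and $Z$ form a relay. In the unital setting we add the relations
$\alpha(1)=\beta(1)=1$, and denote the quotient by $\wh\A_u$.
\medskip

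Thus relays for $\A$ in ${\cal C}$ are the same thing as unital
*-homomorphisms $\wh\A\to{\cal C}$. A *-homomorphism $f:\A\to\A'$ induces
$\wh f:\wh\A\to\wh{\A'}$, which sends $a_{ik}$ to $f(a)_{ik}$ and fixes
$P^{pq}_{ik}$ and $Z$.

\stmt{Proposition 2.2.}
{\it Let $(\alpha_l,\beta_l,Z_l)$ be a relay for $\A_l$ in ${\cal C}_l$,
$l=1,2$. Then
\begin{equation}\label{comp}
\begin{aligned}
\alpha|_{\A_1}&=\alpha_1(\cdot)\ot1, &\qquad
\alpha|_{\A_2}&=(\beta_1\ot\id)\circ\alpha_2,\\
\beta&=(\beta_1\ot\id)\circ\beta_2, & Z&=Z_1\ot Z_2
\end{aligned}
\end{equation}
define a relay for $\A_1\sqcup\A_2$ in ${\cal C}_1\ot{\cal C}_2$. The resulting
unital *-homomorphisms
$$
\Delta=\Delta_{\A_1,\A_2}:\wh{\A_1\sqcup\A_2}\to\wh\A_1\ot\wh\A_2
$$
are natural in $\A_1,\A_2$ and coassociative. They have the counit
$\epsilon:\wh{\{0\}}\to\C$ given by the relay $(0,\id,1)$. The same holds in
the unital setting, with $\wh\A_u$, $*$, $\C$ in place of $\wh\A$, $\sqcup$,
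$\{0\}$, and with $\alpha(c)=c1$ in the counit.}

\pf
The universal property of the free product defines $\alpha$. By (\ref{relay}),
for $Y\in M_2\ot{\cal C}_2$ we have
$$
{\rm Ad}(z\ot Z_1\ot Z_2)\big((\beta_1\ot\id)(Y)\big)
=(\beta_1\ot\id)\big({\rm Ad}(z\ot Z_2)(Y)\big).
$$
This gives (\ref{relay}) for $\beta$ and for $\alpha|_{\A_2}$, and for
$\alpha|_{\A_1}$ it is clear. Naturality can be read off on generators.

For three relays, both ways of composing give the symmetry $Z_1\ot Z_2\ot Z_3$
and the maps
$$
\alpha_1(\cdot)\ot1\ot1,\quad
(\beta_1\ot\id)\alpha_2(\cdot)\ot1,\quad
\gamma\circ\alpha_3,\quad \gamma\circ\beta_3
$$
on $\A_1,\A_2,\A_3,M_2$, where $\gamma=(\beta_1\ot\id\ot\id)(\beta_2\ot\id)$.
This is coassociativity. Composition with $(0,\id,1)$ on either side leaves a
relay unchanged, which is the counit property. Finally, if both relays are
unital, so are all the maps in (\ref{comp}), and $\alpha$ is defined on
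$\A_1*\A_2$.
\epf

The symmetry $Z$ allows us to place $\A$ in $\wh\A$ itself, and not only in
$M_2\ot\wh\A$. Put $E_k=\frac12(1+(-1)^kZ)$.

\stmt{Proposition 2.3.}
{\it The formula
\begin{equation}\label{J}
J(a)=\sum_{i,k}a_{ik}E_k
\end{equation}
defines an injective *-homomorphism $J:\A\to\wh\A$, and
$\wh f\circ J=J\circ f$. In the unital setting $J:\A\to\wh\A_u$ is unital and
injective.}

\pf
Let ${\bf E}$ be the column with entries $E_0,E_1$. Then
\begin{equation}\label{column}
{\bf E}^*{\bf E}=1,\qquad {\bf E}{\bf E}^*=\tfrac12(1+z\ot Z).
\end{equation}
By (\ref{relay}), the projection ${\bf E}{\bf E}^*$ commutes with $\alpha(\A)$.
Hence $a\mapsto{\bf E}^*\alpha(a){\bf E}$ is a *-homomorphism, which is unital
if $\alpha$ is. Relation (\ref{relay}) also gives
$Za_{ik}=(-1)^{i+k}a_{ik}Z$, that is $E_ia_{ik}=a_{ik}E_k$. Therefore
${\bf E}^*\alpha(a){\bf E}=J(a)$. Naturality is clear. The relay
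\begin{equation}\label{kappa}
\alpha(a)=1\ot a,\qquad \beta(m)=m\ot1,\qquad Z=1
\end{equation}
defines $\kappa:\wh\A\to\A^1$, or $\kappa:\wh\A_u\to\A$ in the unital setting.
Since $\kappa(J(a))=a$, the map $J$ is injective.
\epf

Recall that a {\it dual semigroup} ([20], [17]) is a *-algebra $\B$ with a
*-homomorphism $\Lambda:\B\to\B\sqcup\B$ such that
$$
(\Lambda\sqcup\id)\Lambda=(\id\sqcup\Lambda)\Lambda,\qquad
(0\sqcup\id)\Lambda=\id=(\id\sqcup0)\Lambda .
$$
A unital dual group is brought to this form by taking the kernel of its counit.

\stmt{Corollary 2.4.}
{\it If $\B$ is a dual semigroup, then $\wh\B$ is a unital *-bialgebra, called
the relay bialgebra of $\B$. Its coproduct is
$\wh\Delta=\Delta_{\B,\B}\circ\wh\Lambda$, and its counit $\wh\epsilon$ is given
by the relay $(0,\id,1)$.}

\pf
Write $\Delta^{(N)}$ for the iterate of $\Delta$ with values in $N$ tensor
factors. By Proposition 2.2, the maps $(\wh\Delta\ot\id)\wh\Delta$ and
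$(\id\ot\wh\Delta)\wh\Delta$ equal $\Delta^{(3)}\circ\wh f$ with
$f=(\Lambda\sqcup\id)\Lambda$ and $f=(\id\sqcup\Lambda)\Lambda$, respectively.
So they coincide. In the same way, $(\wh\epsilon\ot\id)\wh\Delta$ and
$(\id\ot\wh\epsilon)\wh\Delta$ are induced by $(0\sqcup\id)\Lambda=\id$ and
$(\id\sqcup0)\Lambda=\id$.
\epf

\note{Example.}
Let $\B=X\C[X]$, where $X=X^*$, and let $\Lambda(X)$ be the sum of the two
copies of $X$. Then $\wh\B$ is generated by the $21$ elements $X_{ik}$,
$P^{pq}_{ik}$, $Z$, and
\begin{equation}\label{additive}
\begin{gathered}
\wh\Delta(X_{ik})=X_{ik}\ot1+\sum_{p,q}P^{pq}_{ik}\ot X_{pq},\\
\wh\Delta(P^{pq}_{ik})=\sum_{m,n}P^{mn}_{ik}\ot P^{pq}_{mn},\qquad
\wh\Delta(Z)=Z\ot Z .
\end{gathered}
\end{equation}

\sect{Relay random variables}

Filtered random variables arise by iterating the filtered coproduct. We proceed
in the same way.

\stmt{Definition 3.1.}
Let $\iota_l$ be the inclusion of $\A_l$ in $\A_1\sqcup\ldots\sqcup\A_N$. The
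{\it relay random variables} are the *-homomorphisms
$$
j_{l,N}=\Delta^{(N)}\circ J\circ\iota_l:\;
\A_l\to\wh\A_1\ot\ldots\ot\wh\A_N,\qquad 1\le l\le N .
$$

By (\ref{comp}) and (\ref{J}),
\begin{equation}\label{rv}
\begin{aligned}
j_{l,N}(a)=\sum\;&\big(P^{i_1k_1}_{i_0k_0}\ot\ldots\ot
P^{i_{l-1}k_{l-1}}_{i_{l-2}k_{l-2}}\ot a_{i_{l-1}k_{l-1}}\ot1^{\ot(N-l)}\big)\\
&\times\tfrac12\big(1+(-1)^{k_0}Z^{\ot N}\big),
\end{aligned}
\end{equation}
where the sum is over all matrix indices. Cut the tensor product after the
$n$-th factor. If $n\ge l$, then (\ref{rv}) is a sum of two simple tensors with
respect to this cut, one for $1$ and one for $Z^{\ot N}$. If $n<l$, one also
sums over $(i_n,k_n)$, which gives eight.

We will see that these variables are free in a suitable product state. Let us
first show why the auxiliary elements, here $P^{pq}_{ik}$ and $Z$, have to
generate an infinite-dimensional algebra.

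\stmt{Proposition 3.2.}
{\it Let ${\cal C}$ be a unital *-algebra. Let ${\cal E}$ be a
finite-dimensional subalgebra and ${\cal F}$ a finite-dimensional subspace,
both containing $1$, and let $d$ be the dimension of the span of
${\cal E}{\cal F}{\cal E}$. Suppose that self-adjoint elements
$$
y_l\in{\cal E}^{\ot(l-1)}\ot{\cal F}\ot{\cal E}^{\ot(N-l)},\qquad 1\le l\le N,
$$
are free and have non-zero variances in some unital state $\Phi$ on
${\cal C}^{\ot N}$. Then $N<ed$.}

\pf
Subtracting the means, we may assume that $\Phi(y_l)=0$. For a permutation
$\sigma$ put $y_\sigma=y_{\sigma(1)}\ldots y_{\sigma(N)}$. Freeness gives
$\Phi(y_\sigma^*y_\tau)=\delta_{\sigma,\tau}\prod_l\Phi(y_l^2)$, so the
$y_\sigma$ are linearly independent. They all lie in the $N$-th tensor power of
the span of ${\cal E}{\cal F}{\cal E}$. Hence $(N/e)^N<N!\le d^N$.
\epf

\note{Example.}
In the notation of [11], let
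$$
y_l=\sum_{n=1}^{m}c_n\,P(\sigma_n)^{\ot(l-1)}\ot X_{k_n}(\sigma_n)\ot
P(\sigma_n)^{\ot(N-l)},\qquad c_n\in{\bf R}.
$$
The $P(\sigma_n)$ are commuting projections, so $d\le(m+1)4^m$. If
$N\ge e(m+1)4^m$, then there is no state at all in which the $y_l$ are free with
non-zero variances. Thus the series in [11] cannot be replaced by other finite
linear combinations of filtered random variables.

\sect{Combinatorics}

A {\it pointed space} is a pre-Hilbert space $H$ with a unit vector $\omega$.
We write $H=\C\omega\oplus H^\circ$. We recall the usual model of four of the
five products ([19]; see [9] for a common treatment). Fix one of the following
relations $i\rhd k$ between indices:
$$
\begin{array}{ll}
i\ne k\quad\mbox{(free)}, & \mbox{the empty relation\quad(Boolean)},\\
i>k\quad\mbox{(monotone)},\qquad & i<k\quad\mbox{(anti-monotone)}.
\end{array}
$$
The corresponding product of pointed spaces is
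$$
H=H_1\odot\ldots\odot H_N=\C\omega\oplus\bigoplus_{n\ge1}\;
\bigoplus_{i_1\rhd i_2\rhd\ldots\rhd i_n}
H_{i_1}^\circ\ot\ldots\ot H_{i_n}^\circ .
$$
Simple tensors will be called {\it words} and their factors {\it letters}.
The vector $\omega$ is the empty word. Let $H(i)$ be the sum of $\C\omega$ and
the summands with $i\rhd i_1$. Putting $\omega\ot u=u$, we identify
$H_i\ot H(i)$ with the sum of $H(i)$ and the summands with $i_1=i$. For
$y\in\Lo(H_i)$, let $\lambda_i(y)$ be $y\ot1$ on $H_i\ot H(i)$ and $0$ on the
other summands. Then $\lambda_i$ is a *-homomorphism. In the free case there are
no other summands, and $\lambda_i$ is unital. If $\pi_i$ is the GNS
representation of $\phi_i$, then $\phi_1\odot\ldots\odot\phi_N$ is the state
given by $\omega$ in the representation $\bigsqcup_i\lambda_i\pi_i$.

Treating maximal runs of letters as single letters, we identify
$$
(H_1\odot H_2)\odot H_3=H_1\odot H_2\odot H_3=H_1\odot(H_2\odot H_3).
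$$
The maps $\lambda_1,\lambda_2,\lambda_3$ of the middle space become
$\lambda_1\lambda_1,\lambda_1\lambda_2,\lambda_2$ on the left, and
$\lambda_1,\lambda_2\lambda_1,\lambda_2\lambda_2$ on the right.

We point $\C^2$ by $e_0$, and call the letter $r=e_1$ the {\it blank}.

\stmt{Definition 4.1.}
A {\it stack} over a pointed space $W$ is a pre-Hilbert space $K$ with a unitary
$S:W^\circ\ot K\to K$. We write $S_wx=S(w\ot x)$, and define a unitary
$U:W\ot K\to\C^2\ot K$ by
$$
U(\omega\ot x)=e_0\ot x,\qquad U(w\ot x)=e_1\ot S_wx\quad(w\in W^\circ).
$$
For $y\in\Lo(W)$ we put $[y]=U(y\ot1)U^*\in M_2\ot\Lo(K)$.
\medskip

The next lemma moves all the letters from $W$ out of a word and onto the stack.

\stmt{Lemma 4.2.}
{\it Let $H$ be a pointed space and $K$ a stack over $W$. For a word $u$ of
$H\odot W$, let $w_1,\ldots,w_n$ be its letters from $W^\circ$, read from left
to right, and let $\bar u$ be the word obtained by replacing each of them by
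$r$. Then
$$
\Theta(u\ot x)=\bar u\ot S_{w_1}\ldots S_{w_n}x
$$
defines a unitary $\Theta:(H\odot W)\ot K\to(H\odot\C^2)\ot K$, which is the
identity on $\omega\ot K$. For $y\in\Lo(H)$ and $y'\in\Lo(W)$,}
\begin{equation}\label{theta}
\Theta(\lambda_1(y)\ot1)\Theta^*=\lambda_1(y)\ot1,\qquad
\Theta(\lambda_2(y')\ot1)\Theta^*=(\lambda_2\ot\id)[y'] .
\end{equation}

\pf
Put $G=H\odot W$ and $V=H\odot\C^2$. The summands of $G$ and $V$ are indexed by
the same sequences. On each summand, $\Theta$ is a permutation of tensor factors
followed by the $n$-fold iterate $(W^\circ)^{\ot n}\ot K\to K$ of $S$. So it
maps that summand of $G\ot K$ unitarily onto the corresponding summand of
$V\ot K$.

We use subscripts to indicate tensor legs. On $H\ot G(1)\ot K$ we have
$\Theta=\Theta_{23}$, which commutes with $y$ acting on the first leg. On
$W\ot G(2)\ot K$ we have
$$
\Theta=U_{13}\Theta_{23}:\;W\ot G(2)\ot K\to\C^2\ot V(2)\ot K .
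$$
Indeed, for $\omega$ in the first leg this is trivial. A letter
$w\in W^\circ$ in the first leg is replaced by $e_1$, and $S_w$ is applied last.
Since $\Theta_{23}$ commutes with $y'$ acting on the first leg, conjugation by
$\Theta$ gives $[y']_{13}$. This proves the two formulas on these two subspaces,
respectively. On the other summands both sides of the respective formula vanish.
\epf

Let $\zeta$ be the symmetry of $H\odot\C^2$ that multiplies a word with $n$
blanks by $(-1)^n$. Then
\begin{equation}\label{zeta}
\zeta\lambda_1(y)\zeta=\lambda_1(y),\qquad
\zeta\lambda_2(m)\zeta=\lambda_2(zmz).
\end{equation}

\stmt{Definition 4.3.}
A {\it graded stack} for a pointed space $H$ is a stack $K$ over
$V=H\odot\C^2$, with a unit vector $\Omega\in K$ and a symmetry $Z\in\Lo(K)$
such that
\begin{equation}\label{graded}
S_r\Omega=\Omega=Z\Omega,\qquad ZS_w=-S_{\zeta w}Z\quad(w\in V^\circ).
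\end{equation}

It follows from (\ref{graded}) that
\begin{equation}\label{parity}
U(\zeta\ot Z)U^*=z\ot Z .
\end{equation}
Hence, by (\ref{zeta}), every *-representation $\pi:\A\to\Lo(H)$ gives a relay
\begin{equation}\label{stackrelay}
\alpha(a)=[\lambda_1(\pi(a))],\qquad \beta(m)=[\lambda_2(m)],\qquad Z
\end{equation}
in $\Lo(K)$, that is, a unital *-representation $\pi_K$ of $\wh\A$ on $K$.

There is a {\it standard} graded stack $K(H)$. It is the union of the spaces
$(V^\circ)^{\ot n}$ under the isometries $x\mapsto x\ot r$. Thus it is spanned by
the sequences of non-empty words
$$
w_1\ot\ldots\ot w_n\ot r\ot r\ot\ldots,
$$
which we abbreviate to $(w_1,\ldots,w_n)$. We put
$$
S_w(w_1,\ldots,w_n)=(w,w_1,\ldots,w_n),\qquad \Omega=r\ot r\ot\ldots,\qquad
Z=(-\zeta)^{\ot\infty}.
$$
The last definition makes sense because $-\zeta r=r$. The map $S$ is unitary
and (\ref{graded}) holds. We write $\wh\pi=\pi_{K(H)}$.

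\stmt{Lemma 4.4.}
{\it Let $\pi$ and $\pi'$ be *-representations of $\A$ and $\A'$ on pointed
spaces $H$ and $H'$. Let $f:\A\to\A'$ be a *-homomorphism, and $v:H\to H'$ an
isometry with $v\omega=\omega'$ and $v\pi(a)=\pi'(f(a))v$. For every graded
stack $K'$ for $H'$, the formula
$$
T(w_1,\ldots,w_n)=S'_{vw_1}\ldots S'_{vw_n}\Omega'
$$
defines an isometry $T:K(H)\to K'$ such that $T\Omega=\Omega'$ and
$T\wh\pi(x)=\pi'_{K'}(\wh f(x))T$ for $x\in\wh\A$. Here $v$ acts on words letter
by letter and fixes the blanks.}

\pf
The map $T$ is well defined because $S'_r\Omega'=\Omega'$, and isometric because
$S'$ and $v$ are. We have $TS_w=S'_{vw}T$ by definition, and $TZ=Z'T$ by
(\ref{graded}). The first identity gives $(1\ot T)U=U'(v\ot T)$. Consequently,
$(1\ot T)[y]=[y'](1\ot T)$ whenever $vy=y'v$. This applies to
$y=\lambda_1(\pi(a))$, $y'=\lambda_1(\pi'(f(a)))$, and to the two operators
$\lambda_2(m)$. So $T$ intertwines all the generators.
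\epf

The standard stack turns each of the four products into the tensor product.

\stmt{Theorem 4.5.}
{\it Let $\pi_l$ be a *-representation of $\A_l$ on a pointed space $H_l$,
$l=1,2$, and let $\pi=\lambda_1\pi_1\sqcup\lambda_2\pi_2$. There is a unitary
$$
T:K(H_1\odot H_2)\to K(H_1)\ot K(H_2)
$$
such that $T\Omega=\Omega\ot\Omega$ and
$T\wh\pi(x)T^*=(\wh\pi_1\ot\wh\pi_2)(\Delta(x))$ for all
$x\in\wh{\A_1\sqcup\A_2}$.}

\pf
Put $H=H_1\odot H_2$, $V_l=H_l\odot\C^2$ and $K_l=K(H_l)$. Denote the structure
of $K_l$ by $S^l$, $U_l$, $[\,\cdot\,]_l$, and its relay by
$(\alpha_l,\beta_l,Z_l)$. We have
$$
V=H\odot\C^2=H_1\odot V_2 .
$$
We first make $K_1\ot K_2$ into a graded stack for $H$. Lemma 4.2, with $W=V_2$
and $K=K_2$, gives a unitary $\Theta:V\ot K_2\to V_1\ot K_2$, which maps
$V^\circ\ot K_2$ onto $V_1^\circ\ot K_2$. Hence
$$
S=(S^1\ot1)\Theta_{13}:\;V^\circ\ot K_1\ot K_2\to K_1\ot K_2
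$$
is unitary, and the associated unitary $U$ is $(U_1\ot1)\Theta_{13}$.
Explicitly, if the maximal runs of a non-empty word $u$ that contain no letter
from $H_1^\circ$ are $w_1,\ldots,w_n$, then
\begin{equation}\label{push}
S_u=S^1_{\bar u}\ot S^2_{w_1}\ldots S^2_{w_n}.
\end{equation}
In particular, $S_r=S^1_r\ot S^2_r$ fixes $\Omega\ot\Omega$. Suppose that $w_i$
contains $n_i$ blanks. The word $\bar u$ contains $n$ blanks. So commuting
$Z=Z_1\ot Z_2$ with $S_u$ produces the sign
$$
(-1)^{n+1}\prod_{i=1}^n(-1)^{n_i+1}=-(-1)^{n_1+\ldots+n_n}.
$$
Since $u$ has $n_1+\ldots+n_n$ blanks, this proves (\ref{graded}).

Next we compute the relay (\ref{stackrelay}) of this stack. Conjugating
(\ref{theta}) by $U_1\ot1$, we get
$$
[\lambda_1(y)]=[\lambda_1(y)]_1\ot1,\qquad
[\lambda_2(y')]=(\beta_1\ot\id)[y']_2
$$
for $y\in\Lo(H_1)$ and $y'\in\Lo(V_2)$, where the $\lambda$'s on the left refer
to $V=H_1\odot V_2$. Take $y=\pi_1(a)$, then $y'=\lambda_1(\pi_2(a))$, and then
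$y'=\lambda_2(m)$. By the associativity of $\odot$, the left sides are
$\alpha|_{\A_1}$, $\alpha|_{\A_2}$ and $\beta$. The right sides are those of
(\ref{comp}). Thus
$$
\pi_{K_1\ot K_2}=(\wh\pi_1\ot\wh\pi_2)\circ\Delta .
$$
Lemma 4.4, with $v=\id$ and $f=\id$, now gives an intertwining isometry $T$.

It remains to show that $T$ is onto. Consider
$(v_1,\ldots,v_p)\ot(w_1,\ldots,w_q)$, where the $v_i$ and $w_i$ are words.
Appending one-letter words $r$ to either sequence does not change this vector.
We may therefore assume that $q$ is the total number of blanks in
$v_1,\ldots,v_p$. Substitute $w_i$ for the $i$-th of these blanks, for every $i$.
We obtain words $u_1,\ldots,u_p$ of $V$, and by (\ref{push}) the given vector is
$T(u_1,\ldots,u_p)$.
\epf

\note{Example.}
Take the free product, with $\xi\in H_1^\circ$ and $\eta,\eta'\in H_2^\circ$.
Writing words by juxtaposition, we have
$$
T(\xi\eta)=(\xi r)\ot(\eta),\qquad T(\eta\xi)=(r\xi)\ot(\eta),\qquad
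T(\eta\xi\eta')=(r\xi r)\ot(\eta,\eta').
$$
The first factor remembers how the letters alternate. The second remembers
which letters were removed.

\sect{The reduction theorem}

We now pass from representations to states.

\stmt{Theorem 5.1.} ({\sc Reduction theorem})
{\it Let $\odot$ be the free, tensor, Boolean, monotone or anti-monotone
product. To every state $\phi$ on a *-algebra $\A$ one can assign a unital state
$\wh\phi$ on $\wh\A$ in such a way that}
\begin{itemize}
\item[(i)] $\wh\phi\circ J=\phi$;
\item[(ii)] $\wh{\phi\circ f}=\wh\phi\circ\wh f$ {\it for every *-homomorphism
$f:\A'\to\A$};
\item[(iii)] $(\wh\phi_1\ot\wh\phi_2)\circ\Delta=\wh{\phi_1\odot\phi_2}$
{\it for all states $\phi_1$ on $\A_1$ and $\phi_2$ on $\A_2$};
\item[(iv)] {\it the state assigned to the algebra $\{0\}$ is the counit
$\epsilon$.}
\end{itemize}
{\it For the free and tensor products the same holds in the unital setting, with
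$\wh\A_u$, $*$, $\C$ in place of $\wh\A$, $\sqcup$, $\{0\}$.}

\pf
Suppose first that $\odot$ is not the tensor product. Let $(H,\pi,\omega)$ be
the GNS triple of $\phi$, and put
$$
\wh\phi(x)=\langle\Omega,\wh\pi(x)\Omega\rangle,\qquad x\in\wh\A .
$$
If a unit vector of another *-representation gives the state $\phi$, then the
GNS space embeds in that representation by an intertwining isometry. By Lemma
4.4 we may use that representation to compute $\wh\phi$. Likewise the GNS space
of $\phi\circ f$ embeds in that of $\phi$, and Lemma 4.4 gives (ii).

To prove (iii), compute $\wh{\phi_1\odot\phi_2}$ from the representation
$\lambda_1\pi_1\sqcup\lambda_2\pi_2$, and apply Theorem 4.5.

Since $Z\Omega=\Omega$, we have ${\bf E}\Omega=e_0\ot\Omega=U(\omega\ot\Omega)$.
Hence
$$
\wh\phi(J(a))=\langle{\bf E}\Omega,[\lambda_1(\pi(a))]{\bf E}\Omega\rangle
=\langle\omega,\lambda_1(\pi(a))\omega\rangle=\phi(a),
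$$
which is (i). If $H=\C\omega$, then $V=\C^2$, $K(H)=\C\Omega$, $\beta=\id$ and
$Z=1$. This gives (iv).

In the unital setting $\pi$ is unital, and in the free case so are $\lambda_1$
and $\lambda_2$. Then the relay (\ref{stackrelay}) is unital, and $\wh\pi$ is a
representation of $\wh\A_u$. Also $\lambda_1\pi_1\sqcup\lambda_2\pi_2$ is a
unital representation of $\A_1*\A_2$. So the identities just proved pass to the
quotients.

For the tensor product put $\wh\phi=\phi\circ\kappa$, where $\kappa$ is given by
(\ref{kappa}) and $\phi$ is extended unitally. Then (i), (ii) and (iv) are
clear. By (\ref{comp}), $(\kappa\ot\kappa)\circ\Delta$ is $\kappa$ followed by
the canonical map of the free product to the tensor product. This gives (iii),
in both settings.
\epf

In the terminology of [5, Section 4], Proposition 2.2 and (ii)--(iv) say that
$(\A,\phi)\mapsto(\wh\A,\wh\phi)$ is a cotensor functor. Proposition 2.3 and (i)
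say that $J$ is a natural transformation from the identity to this functor.
Such a pair is, by definition, a reduction of $\odot$ to the tensor product.
Note that only the state $\wh\phi$ depends on $\odot$.

\stmt{Corollary 5.2.}
{\it In the state $\wh\phi_1\ot\ldots\ot\wh\phi_N$, the relay random variables
$j_{1,N},\ldots,j_{N,N}$ are $\odot$-independent, with distributions
$\phi_1,\ldots,\phi_N$.}

\pf
By (iii) and (i),
$(\wh\phi_1\ot\ldots\ot\wh\phi_N)\circ\Delta^{(N)}\circ J
=\phi_1\odot\ldots\odot\phi_N$.
\epf

For states on a dual semigroup put
$\phi_1\star_\odot\phi_2=(\phi_1\odot\phi_2)\circ\Lambda$. The symbol $\star$
without a subscript denotes the usual convolution on a bialgebra.

\stmt{Corollary 5.3.}
{\it For every dual semigroup $\B$ the map $\phi\mapsto\wh\phi$ is injective,
and}
$$
\wh\phi_1\star\wh\phi_2=\wh{\phi_1\star_\odot\phi_2},\qquad
\wh0=\wh\epsilon .
$$

\pf
Injectivity follows from (i). For the first formula, compose (iii) with
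$\wh\Lambda$ and use (ii). For the second, apply (ii) to $\B\to\{0\}$ and use
(iv).
\epf

\note{Example.}
Probability measures on ${\bf R}$ with all moments finite give states on
$X\C[X]$. For the free extensions we obtain
$\wh\mu\star\wh\nu=\wh{\mu\boxplus\nu}$ on the bialgebra (\ref{additive}). The
other four extensions give the classical, Boolean, monotone and anti-monotone
convolutions, on the same bialgebra and with the same variable $J(X)$.
Similarly, the dual group generated by one unitary, whose coproduct is the
product of its two copies, gives the free multiplicative convolution on the
circle.

\sect{Random walks on the relay bialgebra}

Fix a dual semigroup $\B$ and one of the five products. To take limits we need
to know how $\wh\phi$ depends on $\phi$.

\stmt{Lemma 6.1.}
{\it For every $x\in\wh\B$ there are $b_1,\ldots,b_n\in\B$ and a polynomial $Q$
with constant term $\wh\epsilon(x)$ such that
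$\wh\phi(x)=Q(\phi(b_1),\ldots,\phi(b_n))$ for all states $\phi$.}

\pf
For the tensor product this is clear. In the other cases put
$b^\circ=\pi(b)\omega-\phi(b)\omega\in H^\circ$. Then
\begin{gather*}
\pi(a)\omega=\phi(a)\omega+a^\circ,\\
\pi(a)b^\circ=\big(\phi(ab)-\phi(a)\phi(b)\big)\omega+(ab)^\circ-\phi(b)a^\circ .
\end{gather*}
Call $(w_1,\ldots,w_m)\in K(H)$ elementary if every letter of every word $w_i$ is
a blank or has the form $b^\circ$. The maps $U$ and $U^*$ only add or remove the
first word of a sequence. So each generator of $\wh\B$ sends an elementary vector
to a finite combination of elementary vectors. The rule for doing so does not
depend on $\phi$, and its coefficients are polynomials in values of $\phi$. The
scalar product of $\Omega$ with an elementary vector is $1$ if all $w_i$ equal
$r$, and $0$ otherwise. This gives $Q$. Taking $\phi=0$ gives its constant term.
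\epf

We shall use Sch\"urmann's representation theorem [16, Theorems 2.3.5 and
2.5.3]. Let $L$ be a {\it generator} on a *-bialgebra with counit $\epsilon$,
that is, a hermitian functional with $L(1)=0$ and $L(x^*x)\ge0$ for
$x\in\ker\epsilon$. Then there are a unital *-representation $\rho$ on a
pre-Hilbert space ${\cal G}$ and a linear map $\eta$ into ${\cal G}$ with
\begin{gather*}
\eta(xy)=\rho(x)\eta(y)+\eta(x)\epsilon(y),\\
\langle\eta(x^*),\eta(y)\rangle=L(xy)-\epsilon(x)L(y)-L(x)\epsilon(y).
\end{gather*}
On the multiple symmetric Fock space $\Gamma(L^2({\bf R}^+,\overline{\cal G}))$,
with its creation, number and annihilation processes, put
$$
I_t(x)=A_t^*(\eta(x))+A_t^\circ(\rho(x)-\epsilon(x)1)+A_t(\eta(x^*))+tL(x).
$$
The theorem states that the Hudson--Parthasarathy equations
\begin{equation}\label{qsde}
dh_{s,t}=h_{s,t}\star dI_t,\qquad h_{s,s}=\epsilon(\cdot)1,
\end{equation}
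are solved by unital *-representations $h_{s,t}$ on a common dense domain
containing the vacuum. They satisfy $h_{s,t}\star h_{t,t'}=h_{s,t'}$. For
non-overlapping intervals they commute and are tensor independent in the vacuum
state $\varphi$. Moreover, $\varphi\circ h_{s,t}=\exp_\star((t-s)L)$. We let
${\cal D}$ be the subspace generated from the vacuum by all the $h_{s,t}(x)$.

A {\it $\odot$-L\'evy process} on $\B$ [1] is a family of *-homomorphisms
$j_{s,t}$, $0\le s\le t$, from $\B$ to a *-algebra with a state, which has the
following properties. First, $j_{t,t}=0$ and
$(j_{s,t}\sqcup j_{t,t'})\circ\Lambda=j_{s,t'}$. Second, the increments over
consecutive intervals are $\odot$-independent. Third, the distribution of
$j_{s,t}$ is a state $\mu_{t-s}$, and $\mu_t\to0$ pointwise as $t\to0$. Its
{\it generator} is $\lim_{t\to0}\mu_t/t$. The states $\mu_t$ determine all its
joint moments.

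Let $N_t$ be the integer part of $Nt$. Let $\wh\Delta^{(n)}$ be the iterated
coproduct with values in $\wh\B^{\ot n}$, where $\wh\Delta^{(0)}=\wh\epsilon$. As
in [11, Section 7], the continuous-time random walk is
$$
\wh\Delta^N_{s,t}(x)=1^{\ot N_s}\ot\wh\Delta^{(N_t-N_s)}(x)\ot1^{\ot\infty},
\qquad x\in\wh\B .
$$

\stmt{Theorem 6.2.} ({\sc Invariance principle})
{\it Let $\phi_N$ be states on $\B$ such that $N\phi_N\to\psi$ pointwise.}

(a) {\it The limit $L=\lim_NN(\wh\phi_N-\wh\epsilon)$ exists. It is a generator
on $\wh\B$, and $L\circ J=\psi$.}

(b) {\it If $h$ is the solution of (\ref{qsde}) for this $L$, then for all
$x_i\in\wh\B$ and $0\le s_i\le t_i$,}
$$
\lim_{N\to\infty}\wh\phi_N^{\ot\infty}
\big(\wh\Delta^N_{s_1,t_1}(x_1)\ldots\wh\Delta^N_{s_n,t_n}(x_n)\big)
=\varphi\big(h_{s_1,t_1}(x_1)\ldots h_{s_n,t_n}(x_n)\big).
$$

(c) {\it For $v\in{\cal D}$, the vector $Z_\infty v=h_{0,\tau}(Z)v$ does not
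depend on $\tau$ once $\tau$ is large. The formula
\begin{equation}\label{levy}
j_{s,t}(b)=\frac12\sum_{i,k,p,q}h_{0,s}(P^{pq}_{ik})\,h_{s,t}(b_{pq})\,
\big(1+(-1)^kZ_\infty\big)
\end{equation}
defines, in the vacuum state, a $\odot$-L\'evy process on $\B$ with generator
$\psi$.}

(d) {\it Every $\odot$-L\'evy process on $\B$ has the same joint moments as a
process of the form (\ref{levy}).}

\pf
(a) We have $\phi_N(b)=\psi(b)/N+o(1/N)$. So the limit exists by Lemma 6.1, and
it is the linear part of $Q$ evaluated at $\psi$. The functionals
$N(\wh\phi_N-\wh\epsilon)$ are generators, hence so is $L$. Since
$\wh\epsilon\circ J=0$, Theorem 5.1(i) gives $L\circ J=\psi$.

(b) This is the usual coalgebra argument, cf.\ [17, Section 3]. For a functional
$\chi$ put $R_\chi=(\id\ot\chi)\wh\Delta$. Then $\chi\mapsto R_\chi$ turns
convolution into composition, and $\chi=\wh\epsilon\circ R_\chi$. Every element
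of $\wh\B$ lies in a finite-dimensional subcoalgebra. That subcoalgebra is
invariant under all $R_\chi$, and on it $R_{\wh\phi_N}=1+R_L/N+o(1/N)$. Therefore
\begin{equation}\label{power}
\wh\phi_N^{\star m_N}\to\exp_\star(tL)\quad\mbox{pointwise, whenever }m_N/N\to t.
\end{equation}
Let $0=\tau_0<\ldots<\tau_m$ include all $s_i$ and $t_i$. Use the coproduct to
split each $x_i$ among the subintervals of $[s_i,t_i]$. The expression under the
limit in (b) becomes a finite sum of products
$$
\prod_{l=1}^m\wh\phi_N^{\star(N_{\tau_l}-N_{\tau_{l-1}})}(y_l),
$$
where the $y_l\in\wh\B$ do not depend on $N$. The right side of (b) is the same
sum with the functionals $\exp_\star((\tau_l-\tau_{l-1})L)$. So (b) follows from
(\ref{power}).

(c) Put $\mu_t=\exp_\star(tL)\circ J$. By Corollary 5.3 and (\ref{power}),
$\mu_t$ is the pointwise limit of the $N_t$-th $\star_\odot$-powers of $\phi_N$.
Hence it is a state. By Lemma 6.1 the extensions of these powers converge to
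$\wh\mu_t$, so
$$
\exp_\star(tL)=\wh\mu_t .
$$
Every extended state takes the value $1$ at $Z$. Thus the symmetries
$h_{s,t}(Z)$ fix the vacuum. Suppose that $v$ is built from intervals in
$[0,\tau]$, and let $\tau'>\tau$. Then $h_{\tau,\tau'}(Z)$ commutes with the
operators that make up $v$, so it fixes $v$. Since $Z$ is group-like,
$h_{0,\tau'}(Z)v=h_{0,\tau}(Z)v$. This defines $Z_\infty$. It also shows that in
any finite computation on ${\cal D}$ we may replace $Z_\infty$ by
$h_{0,\tau}(Z)$ for one large $\tau$. We do so from now on.

Let $0=\tau_0\le\ldots\le\tau_m=\tau$. The map
$$
{\bf h}(y_1\ot\ldots\ot y_m)=h_{\tau_0,\tau_1}(y_1)\ldots
h_{\tau_{m-1},\tau_m}(y_m)
$$
is a unital *-homomorphism, and
$\varphi\circ{\bf h}=\bigotimes_l\wh\mu_{\tau_l-\tau_{l-1}}$. In (\ref{rv}), the
sum over the inner indices of the first $l-1$ factors is the iterated coproduct
of $P^{i_{l-1}k_{l-1}}_{i_0k_0}$. Comparing with (\ref{levy}), we get
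$$
j_{\tau_{l-1},\tau_l}={\bf h}\circ j_{l,m}.
$$
So these maps are *-homomorphisms. By Corollary 5.2 they are
$\odot$-independent, with distributions $\mu_{\tau_l-\tau_{l-1}}$.

Naturality of $J$ and $\Delta$, applied to $\id\sqcup\Lambda\sqcup\id$, and
coassociativity give
$$
(j_{2,4}\sqcup j_{3,4})\circ\Lambda=(\id\ot\wh\Delta\ot\id)\circ j_{2,3}.
$$
Apply the map ${\bf h}$ of the partition $(0,s,t,t',\tau)$, and use
$h_{s,t}\star h_{t,t'}=h_{s,t'}$. We obtain
$(j_{s,t}\sqcup j_{t,t'})\circ\Lambda=j_{s,t'}$. Finally, $j_{t,t}=0$ because
$\wh\epsilon(b_{pq})=0$, and $\mu_t/t\to L\circ J=\psi$.

(d) Let $\mu_t$ be the distributions of the given process. By Corollary 5.3 the
$\wh\mu_t$ form a convolution semigroup. By Lemma 6.1,
$\wh\mu_t\to\wh\epsilon$ as $t\to0$. On each finite-dimensional subcoalgebra,
$R_{\wh\mu_t}$ is therefore a matrix semigroup continuous at $0$, and so an
exponential. Hence $\wh\mu_t=\exp_\star(tL)$, where
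$L=\lim_NN(\wh\mu_{1/N}-\wh\epsilon)$. The states $\phi_N=\mu_{1/N}$ satisfy the
hypothesis of the theorem, with $\psi=L\circ J$. The process (\ref{levy}) built
from them has the same distributions $\mu_t$.
\epf

\note{Example.}
Let $\B=X\C[X]$. If $\phi(X)=0$, $\phi(X^2)=1$ and
$\phi_N(X^n)=N^{-n/2}\phi(X^n)$, then $\psi(X^n)=\delta_{n,2}$. We obtain the
central limit theorem and the Brownian motion of each independence. If
$N\phi_N(X^n)\to\lambda$ for all $n\ge1$, we obtain the Poisson processes. By
(\ref{additive}), equations (\ref{qsde}) form a closed linear system for the
$21$ generators, and
$$
j_{0,t}(X)=\frac12\sum_{i,k}h_{0,t}(X_{ik})\big(1+(-1)^kZ_\infty\big).
$$
In the free case this finite formula takes the place of the series used in
[11, Sections 7--9].

\note{Remark.}
The new case of (c) and (d) is the free one. Boolean, monotone and anti-monotone
L\'evy processes were realized on the symmetric Fock space in [4]. The free
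fundamental processes were realized there in [15] and [11]. Free L\'evy processes
were realized on the full Fock space in the additive case [8] and on the unitary
dual group ([21], [2]). On a general dual semigroup they were constructed by an
inductive limit [17].

\sect{A free product decomposition of the tensor product}

In [11, Theorem 9.8] the multiple symmetric Fock space is decomposed into copies
of the free Fock space. There is a corresponding statement for arbitrary free
products. In this section $\odot$ is the free product, and we work in the unital
setting.

\stmt{Theorem 7.1.}
{\it Let $\pi_l$ be a *-representation of $\A_l$ on a pointed space $H_l$,
$1\le l\le N$, and let $H=H_1\odot\ldots\odot H_N$. There are a pointed space $M$
and a unitary
$$
K(H_1)\ot\ldots\ot K(H_N)\to H\ot M
$$
which preserves the distinguished vectors, and carries
$(\wh\pi_1\ot\ldots\ot\wh\pi_N)(j_{l,N}(a))$ to $\lambda_l(\pi_l(a))\ot1$ for all
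$l$ and $a\in\A_l$.}

\pf
Let $\pi$ be the free product representation on $H$. Iterating Theorem 4.5, we
identify the tensor product with $K(H)$, and the given operators with
$\wh\pi(J(\iota_l(a)))$.

By (\ref{column}) and (\ref{parity}), the isometry $U^*{\bf E}$ maps $K(H)$ onto
the space of vectors in $V\ot K(H)$ fixed by $\zeta\ot Z$, where
$V=H\odot\C^2$. It sends $\Omega$ to $\omega\ot\Omega$. Since
${\bf E}J(a)=\alpha(a){\bf E}$, it carries $\wh\pi(J(a))$ to
$\lambda_1(\pi(a))\ot1$.

In the free case $V=H\ot V(1)$. In this decomposition $\lambda_1(y)=y\ot1$, and
$\zeta$ acts on the second factor only. So the fixed space is $H\ot M$, where
$M$ is the space of vectors in $V(1)\ot K(H)$ fixed by $\zeta\ot Z$, pointed by
$\omega\ot\Omega$.
\epf

\stmt{Corollary 7.2.}
{\it Let $\A_l$ be unital $C^*$-algebras, with states whose GNS representations
$\pi_l$ are faithful. Let ${\cal C}_l$ be the $C^*$-algebra generated by the
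range of $\wh\pi_l$ on the completion of $K(H_l)$. The relay random variables
extend to a unital, state-preserving embedding of the reduced free product of
the $\A_l$ in ${\cal C}_1\ot_{\min}\ldots\ot_{\min}{\cal C}_N$. This embedding
maps the algebraic free product into the algebraic tensor product.}

\pf
The generators of $\wh\A_l$ act by bounded operators, by (\ref{stackrelay}). By
Theorem 7.1, the representation given by the $j_{l,N}$ is a non-zero multiple of
the one that defines the reduced free product. The last assertion follows from
(\ref{rv}).
\epf

\bigskip
\begin{center}{\sc References}\end{center}
\begingroup\parindent=0pt\parskip=3pt

[1] {\sc A.~Ben Ghorbal, M.~Sch\"urmann}, Quantum L\'evy processes on dual
groups, {\it Math. Z.} {\bf 251} (2005), 147--165.

[2] {\sc G.~C\'ebron, M.~Ulrich}, Haar states and L\'evy processes on the unitary
dual group, arXiv:1505.08083.

[3] {\sc W.-M.~Ching}, Free products of von Neumann algebras, {\it Trans. Amer.
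Math. Soc.} {\bf 178} (1973), 147--163.

[4] {\sc U.~Franz}, Unification of boolean, monotone, anti-monotone, and tensor
independence and L\'evy processes, {\it Math. Z.} {\bf 243} (2003), 779--816.

[5] {\sc U.~Franz}, What is stochastic independence?, arXiv:math/0206017.

[6] {\sc U.~Franz}, {\it The Theory of Quantum L\'evy Processes}, Habilitation
thesis, Greifswald, 2003, arXiv:math/0407488.

[7] {\sc N.~Gilliers, D.~Jekel}, Bigraph independence: a mixture of the five
natural independences, arXiv:2601.15215.

[8] {\sc P.~Glockner, M.~Sch\"urmann, R.~Speicher}, Realization of free white
noises, {\it Arch. Math.} {\bf 58} (1992), 407--416.

[9] {\sc D.~Jekel, W.~Liu}, An operad of non-commutative independences defined by
trees, arXiv:1901.09158.

[10] {\sc R.~Lenczewski}, Unification of independence in quantum probability,
{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 1} (1998), 383--405.

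[11] {\sc R.~Lenczewski}, Filtered random variables, bialgebras and convolutions,
arXiv:math/0103034.

[12] {\sc R.~Lenczewski}, Reduction of free independence to tensor independence,
arXiv:math/0210358.

[13] {\sc B.~Lovitz, P.~Wu}, Superadditivity of classical communication over
quantum channels via random and deterministic permutations, arXiv:2608.25961.

[14] {\sc N.~Muraki}, The five independences as natural products, {\it Infin.
Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 6} (2003), 337--371.

[15] {\sc K.~R.~Parthasarathy, K.~B.~Sinha}, Unification of quantum noise
processes in Fock spaces, in: {\it Quantum Probability and Related Topics VI},
World Scientific, 1991.

[16] {\sc M.~Sch\"urmann}, {\it White Noise on Bialgebras}, Lecture Notes in
Math. 1544, Springer, Berlin, 1993.

[17] {\sc M.~Sch\"urmann, S.~Vo\ss}, Schoenberg correspondence on dual groups,
arXiv:1210.1830.

[18] {\sc P.~M.~So{\l}tan}, Quantum families of maps and quantum semigroups on
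finite quantum spaces, arXiv:math/0610922.

[19] {\sc D.~Voiculescu}, Symmetries of some reduced free product $C^*$-algebras,
in: Lecture Notes in Math. 1132, Springer, Berlin, 1985, 556--588.

[20] {\sc D.~Voiculescu}, Dual algebraic structures on operator algebras related
to free products, {\it J. Operator Theory} {\bf 17} (1987), 85--98.

[21] {\sc S.~Vo\ss}, Unitary cocycles and processes on the full Fock space,
arXiv:1302.2832.

\endgroup
\end{document}
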